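\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp quasi-invariance for Benjamin-Ono-BBM]{The sharp range of quasi-invariance of Gaussian measures for the periodic Benjamin-Ono-BBM equation}
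\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g_s$ be the Gaussian measure on the circle with Cameron-Martin space $H^{s+1/2}$. For every $s\geq0$ we construct a global flow of the Benjamin-Ono-BBM equation on a set of full $\g_s$ measure. If $0<s\leq\frac12$, the image of $\g_s$ is singular with respect to $\g_s$ at every nonzero time, as conjectured by Forlano. If $s=0$ or $s>\frac12$, the two measures are equivalent, and we identify the density. For $s>\frac12$ we also show that the density lies in no $L^p(\g_s)$ with $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Benjamin-Ono-BBM equation
$\partial_tu+\partial_t|D_x|u+\partial_xu+\partial_x(u^2)=0$
for real functions of zero average on $\T=\R/2\pi\Z$. We write it as
\begin{equation}\label{eq}
\partial_tu=-\Lambda(u+u^2),\qquad \widehat{\Lambda f}(n)=i\omega(n)\hat f(n),\qquad \omega(n):=\frac n{1+|n|}.
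\end{equation}
It conserves the energy
$$
\cE[u]:=\Big(\sum_{n\geq1}(1+n)|\hat u(n)|^2\Big)^{1/2},
$$
and it is globally well-posed in $H^\sigma$ for $\sigma\geq\frac12$ \cite{Mam,ASB,HM}; see \cite{Bar} for a recent account.

Let $(g_n)_{n\geq1}$ be independent standard complex Gaussians, $\E|g_n|^2=1$, and let $g_{-n}=\overline{g_n}$. The measures $\g_s$ and $\mu$ are the laws of
$$
\sum_{n\neq0}\frac{g_n}{|n|^{s+1/2}}e^{inx}\qquad\text{and}\qquad\sum_{n\neq0}\frac{g_n}{(1+|n|)^{1/2}}e^{inx}
$$
respectively. For $s>0$, $\g_s$ is carried by the H\"older spaces $\cC^\alpha$ with $0<\alpha<s$. For $s\leq\frac12$ the energy is infinite $\g_s$-a.s. The measures $\g_0$ and $\mu$ are equivalent by Kakutani's theorem, and give no mass to $L^2$.

Genovese, Luc\`a and Tzvetkov \cite{GLT} proved that $\g_s$ is quasi-invariant under \eqref{eq} for $s>1$. They also showed that, on $\{\cE\leq R\}$, the density is in $L^p$ for some $p=p(t,R)>1$. Forlano \cite{For} extended both facts to $s>\frac12$ and conjectured singularity for $0<s\leq\frac12$, a range in which no flow was available. These papers also leave open the identification of the density, the need for the energy cut-off, and the existence of a dynamics for $s=0$. We settle these questions.

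Let $\Phi^N_t$ be the flow of the truncated equation
$$
\partial_tu=-\Lambda u-\cN_N(u),\qquad \cN_N(u):=\Lambda P_N\big((P_Nu)^2\big),
$$
where $P_N$ projects on the modes $|n|\leq N$. It preserves $\cE[P_Nu]$ and the Lebesgue measure on the range of $P_N$, and it rotates the remaining modes (see \cite{Tz,GLT}). Hence $\Phi^N_t$ preserves $\mu$, and $(\Phi^N_t)_*\g_s=f^N_t\g_s$ with
\begin{equation}\label{fN}
f_t^N(u)=\exp\Big(\int_0^tF_N(\Phi^N_{-\tau}u)\,d\tau\Big),\qquad F_N(u):=\frac d{dt}\|P_N\Phi^N_tu\|^2_{H^{s+1/2}}\Big|_{t=0}.
\end{equation}

For $s\leq0$ the nonlinearity needs a definition. Put $\lambda_n:=|n|^{-2s-1}$ and $\lambda_0:=0$. Under $\g_s$, the variance of the $n$-th Fourier coefficient of $\cN_N$ increases to $2\omega(n)^2\sum_k\lambda_k\lambda_{n-k}$, and the increments in $N$ are orthogonal. So $\cN_N$ has a limit $\cN$ in $L^2(\g_s;H^{-1})$ exactly when $s>-\frac14$. For $-\frac14<s\leq0$, a \emph{random solution} is a process with continuous paths in $H^{-1}$, whose law at each time is absolutely continuous with respect to $\g_s$, and which a.s.\ satisfies $u(t)=u(0)-\int_0^t(\Lambda u+\cN(u))\,d\tau$.

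Our first result provides the flow.

\begin{theorem}\label{th:flow}
\textup{(i)} For every $\alpha>0$, equation \eqref{eq} is globally well-posed in $\cC^\alpha$. We denote its flow by $\Phi_t$.

\textup{(ii)} For all $T,\eps>0$, the sequence $\Phi^N_tu$ converges in $L^2\big(\mu;C([-T,T];H^{-\eps})\big)$. The limit $\Phi_tu$ is a random solution, $\Phi_t$ preserves $\mu$, and $\Phi_{t+\tau}=\Phi_t\circ\Phi_\tau$ holds $\mu$-a.e. If $u$ is a random solution whose laws at all times are at most $K\mu$, for a constant $K$, then $u(t)=\Phi_t(u(0))$ a.s.
\end{theorem}

The main result is the following classification.

\begin{theorem}\label{th:main}
Let $s\geq0$ and $t\neq0$.

\textup{(i)} If $0<s\leq\frac12$, then $(\Phi_t)_*\g_s$ and $\g_s$ are mutually singular.

\textup{(ii)} If $s=0$ or $s>\frac12$, they are equivalent. In this case $F_N$ has a limit $F$ in $L^2(\g_s)$, and the density is
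\begin{equation}\label{density}
f_t(u)=\frac{d(\Phi_t)_*\g_s}{d\g_s}(u)=\exp\Big(\int_0^tF(\Phi_{-\tau}u)\,d\tau\Big).
\end{equation}
The integral converges absolutely for a.e.\ $u$, and $f^N_t\to f_t$ in $L^1(\g_s)$.

\textup{(iii)} Let $s>\frac12$, $R>\frac12$ and $1<p<\infty$. If $f_t1_{\{\cE\leq R\}}\in L^p(\g_s)$, then
\begin{equation}\label{pbound}
\frac p{p-1}\geq\exp\big(2s|t|\sqrt{4R^2-1}\big).
\end{equation}
In particular $f_t\notin L^p(\g_s)$ for every $p>1$.
\end{theorem}

\begin{remark}
The exponent obtained in \cite{GLT} satisfies $p/(p-1)=C(R)^{|t|}$. By \eqref{pbound}, this exponential deterioration in time cannot be avoided when $R>\frac12$.
\end{remark}

The study of quasi-invariance for Hamiltonian PDEs began with \cite{Tz}, and most results since then are positive. Failure of quasi-invariance was shown for an ODE model in \cite{OST}. The closest precedent of Theorem \ref{th:main}(i) is due to Coe and Tolomeo \cite{CT}, who found a transition to singularity for the cubic Szeg\H o equation; see \cite{NT,Coe} for later results on other equations. The method of \cite{CT} is a convexity argument for short times. It leaves out a countable set of times and the threshold regularity. We use a different argument, which covers all times and the threshold $s=\frac12$. Formulas like \eqref{density} go back to Cruzeiro \cite{Cr}; see also \cite{AF}, and \cite{DT} for an equation with strong dispersion.

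The proofs rest on three observations. First, up to a smoothing term, \eqref{eq} has a Lax pair made of a Hankel and a Toeplitz matrix. This structure was discovered for the cubic Szeg\H o equation by G\'erard and Grellier \cite{GG} and for a quadratic Szeg\H o equation by Thirouin \cite{Th}, and it was used for rough data in \cite{GK,Th}. Here the Hankel matrix does not evolve isospectrally. However, its Hilbert-Schmidt distance from an isospectral evolution can replace the infinite energy.

Second, the flow creates correlations among triples of modes of size $N$. After normalisation, they shift a cubic observable by an amount of order one, while its fluctuations have size $N^{s-1/2}$. We compute the shift exactly for all times. Averaging over many scales then detects it even when $s=\frac12$. Polynomial observables are a familiar way to prove singularity (see e.g.\ \cite{HKN}), and an expansion of the high modes around the low ones also appears in \cite{CT}.

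Third, under $\mu$ the nonlinearity satisfies a one-sided log-Lipschitz bound on average. This permits an argument in the style of Yudovich \cite{Yu}. The compactness method for invariant measures \cite{AC,BTT} would give existence without uniqueness.

We comment finally on the restriction $s\geq0$. For $s\leq-\frac14$ the nonlinearity diverges, as seen above. For $-\frac14<s<0$, Proposition \ref{prop:neg} shows that no random solution has densities bounded in $L^p(\g_s)$ with $p>1$. We do not know whether a flow of some other kind exists in that range.

Section \ref{sec:det} proves Theorem \ref{th:flow}(i). Sections \ref{sec:second} and \ref{sec:tail} contain the probabilistic estimates. Singularity is proved in Section \ref{sec:sing}, and the remaining statements in Section \ref{sec:qi}.

\medskip
\noindent{\bf Notations.}
The measure on $\T$ has total mass one and $e_n(x):=e^{inx}$. For real $u$ of zero average, $\|u\|^2_{H^\sigma}:=\sum_{n\geq1}n^{2\sigma}|\hat u(n)|^2$, and $B^\sigma(R)$ is the closed centred ball of radius $R$ in $H^\sigma$. Fix a smooth even $\varphi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $S_j$ be the multiplier with symbol $\varphi(2^{-j}n)$ for $j\geq0$, let $S_j:=0$ for $j<0$, and let $\Delta_j:=S_j-S_{j-1}$. The Besov norm $\|f\|_{B^\sigma_{p,q}}$ is the $\ell^q$ norm of $2^{j\sigma}\|\Delta_jf\|_{L^p}$, and $\cC^\alpha$ consists of the real elements of $B^\alpha_{\infty,\infty}$ with zero average. The operator $\Lambda$ is bounded on all Besov spaces and on $L^p$ for $1<p<\infty$. If $0<\alpha<s$, then $P_Nu\to u$ in $\cC^\alpha$ for $\g_s$-a.e.\ $u$. We write $X\lesssim Y$ for $X\leq CY$, and $X\simeq Y$ if also $Y\lesssim X$.

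\section{Deterministic estimates}\label{sec:det}

In this section we prove the following precise form of Theorem \ref{th:flow}(i).

\begin{proposition}\label{prop:gwp}
Let $\alpha>0$. For each $u_0\in\cC^\alpha$, equation \eqref{eq} has a unique solution $u\in C^1(\R;\cC^\alpha)$ with $u(0)=u_0$. The map $u_0\mapsto u\in C([-T,T];\cC^\alpha)$ is real analytic. If $\|u_0\|_{\cC^\alpha}\leq K$ and $\beta\geq\alpha$, then
\begin{equation}\label{tame}
\sup_{|t|\leq T}\|u(t)\|_{\cC^\beta}\leq C(\alpha,\beta,K,T)\|u_0\|_{\cC^\beta}.
\end{equation}
\end{proposition}

For a real function $f$ consider the matrices
$$
\Gamma_f:=\big(\hat f(j+k+1)\big)_{j,k\geq0},\qquad T_f:=\big(\hat f(j-k)\big)_{j,k\geq0}.
$$
As operators on $\ell^2$ they have norm at most $\|f\|_{L^\infty}$, and $T_f$ is self-adjoint. In the sum $\widehat{f^2}(j+k+1)=\sum_m\hat f(j-m)\hat f(m+k+1)$, separate $m\geq0$ from $m<0$. This gives
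\begin{equation}\label{lax}
\Gamma_{f^2}=T_f\Gamma_f+\Gamma_fT_f^\top ,
\end{equation}
where $\top$ denotes the transpose. Let $\fS_p$ be the Schatten classes. Peller's theorem \cite[Chapter 6]{Pe} states that
\begin{equation}\label{peller}
\|\Gamma_f\|_{\fS_p}\simeq\|f-\hat f(0)\|_{B^{1/p}_{p,p}},\qquad1\leq p<\infty,
\end{equation}
with constants depending on $p$.

\begin{lemma}\label{lem:apriori}
Let $2\leq p<\infty$ with $1/p<\alpha$. Let $u\in C^1(I;\cC^\alpha)$ solve \eqref{eq} on an interval $I\subset[-T,T]$ containing $0$, with $\|u_0\|_{\cC^\alpha}\leq K$. Then $\|u(t)\|_{B^{1/p}_{p,p}}\leq C(\alpha,p,K,T)$ on $I$.
\end{lemma}

\begin{proof}
Set $q:=u+u^2$, $r:=(1+|D_x|)^{-1}q$ and $B:=\frac12+T_u$. For $n\geq1$ the equation reads $\partial_t\hat u(n)=-i\hat q(n)+i\hat r(n)$. By \eqref{lax},
$$
\partial_t\Gamma_u=-i(B\Gamma_u+\Gamma_uB^\top)+i\Gamma_r .
$$
The operator $B(t)$ is bounded, self-adjoint and norm continuous in $t$. So the solution of $\dot V=-iBV$, $V(0)=\mathrm{Id}$, is unitary. Define
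$$
Y:=V\Gamma_{u_0}V^\top,\qquad G:=\Gamma_u-Y .
$$
Then $G(0)=0$ and $\partial_t(V^*G\overline V)=iV^*\Gamma_r\overline V$. Since $r$ is continuous in time with values in $B^{1+\alpha}_{\infty,\infty}\subset B^1_{1,1}$, the matrix $\Gamma_r$ is continuous with values in $\fS_1$. Therefore $G\in\fS_2$ and
$$
\frac d{dt}\|G\|^2_{\fS_2}=2\re\Tr(i\Gamma_r\Gamma_u^*)-2\re\Tr(i\Gamma_rY^*).
$$
The first term on the right is
$$
2\re\sum_{n\geq1}in\hat r(n)\overline{\hat u(n)}=2\re\sum_{n\geq1}i\omega(n)\hat q(n)\overline{\hat u(n)}=-\frac d{dt}\|u\|_{H^0}^2 .
$$
Thus $\mathcal M:=\|G\|_{\fS_2}^2+\|u\|_{H^0}^2$ satisfies
\begin{equation}\label{Mdot}
|\dot{\mathcal M}|\leq2\|\Gamma_{u_0}\|\,\|\Gamma_r\|_{\fS_1}\lesssim K\|\Gamma_r\|_{\fS_1}.
\end{equation}
By \eqref{peller} and the inclusions $\fS_2\subset\fS_p$ and $\cC^\alpha\subset B^{1/p}_{p,p}$,
\begin{equation}\label{BbyM}
\|u\|_{B^{1/p}_{p,p}}\lesssim\|\Gamma_{u_0}\|_{\fS_p}+\|G\|_{\fS_2}\lesssim K+\mathcal M^{1/2}.
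\end{equation}
Next, $\|u^2(\cdot+h)-u^2\|_{L^1}\leq2\|u\|_{L^2}\|u(\cdot+h)-u\|_{L^2}$. Using \eqref{peller} for $\fS_1$ and the description of Besov spaces by differences, we get
$$
\|\Gamma_r\|_{\fS_1}\lesssim\|q\|_{B^0_{1,1}}\lesssim\|q\|_{B^{1/p}_{1,\infty}}\lesssim1+\|u\|^2_{B^{1/p}_{2,\infty}}\lesssim1+K^2+\mathcal M .
$$
Gronwall's lemma in \eqref{Mdot} now bounds $\mathcal M$, and \eqref{BbyM} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gwp}]
For every $\beta>0$, $B^\beta_{\infty,\infty}$ is an algebra and
\begin{equation}\label{product}
\|\Lambda(u+u^2)\|_{\cC^\beta}\lesssim(1+\|u\|_{L^\infty})\|u\|_{\cC^\beta}.
\end{equation}
So \eqref{eq} is an ODE in $\cC^\alpha$ with a polynomial vector field. It has unique maximal solutions, which depend analytically on the datum and continue as long as the norm stays bounded. By Bernstein's inequality and Lemma \ref{lem:apriori}, $\sup_j\|\Delta_ju\|_{L^\infty}\leq C(K,T)$. Combining this with $\|\Delta_ju\|_{L^\infty}\leq2^{-j\alpha}\|u\|_{\cC^\alpha}$ gives
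$$
\|u\|_{L^\infty}\leq C(K,T)\log(2+\|u\|_{\cC^\alpha}).
$$
Then \eqref{product} with $\beta=\alpha$ bounds $\|u\|_{\cC^\alpha}$ in terms of $K$ and $T$, so the solution is global. Finally \eqref{product} and Gronwall's lemma give \eqref{tame}.
\end{proof}

\section{Second moment estimates}\label{sec:second}

The main purpose of this section is to follow a cubic observable along the flow. Fix $\chi\in C_c^\infty((1,4))$ with $\chi\geq0$ and $\chi(\frac32)\chi(3)>0$. Let $Q$ be the multiplier with symbol $\chi_n:=\chi(n/N)$; it retains only positive frequencies. For a fixed character $\phi=e_k$, $k\in\Z$, set
$$
Z_N(u):=N^{4s}\int_\T\phi\,(Qu)^2\,\overline{Qu}.
$$
Consider also the Riemann sums
\begin{equation}\label{kappa}
\kappa_N:=N^{4s}\sum_{n,m}\chi_n\chi_m\chi_{n+m}\big(\lambda_n\lambda_m-\lambda_{n+m}(\lambda_n+\lambda_m)\big).
\end{equation}
They converge to
$$
\kappa:=\iint\chi(a)\chi(b)\chi(a+b)\frac{(a+b)^{2s+1}-a^{2s+1}-b^{2s+1}}{(ab(a+b))^{2s+1}}\,da\,db ,
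$$
and $\kappa\neq0$ whenever $s\neq0$. For $u_0\in\cC^\alpha$ define the following continuous functions on $\T$:
$$
\Theta(\tau):=\int_0^\tau(1+2\Phi_{\tau'}u_0)\,d\tau',\qquad c_t(u_0):=\int_0^te^{i(\Theta(\tau)-\Theta(t))}\,d\tau .
$$
Let $u_0$ have law $\g_s$ and let $\cF_M$ be the $\sigma$-algebra generated by $P_Mu_0$. We put $L:=N^{9/10}$ and write $\E_L$ for the conditional expectation given $\cF_L$.

\begin{proposition}\label{prop:Z}
Let $0<s\leq\frac12$ and $t\in\R$. There are $\cF_{4N}$-measurable random variables $X_N$, with $\E_LX_N=0$ and $\E|X_N|^2\lesssim N^{2s-1}$, such that
$$
Z_N(\Phi_tu_0)-X_N\longrightarrow2i\kappa\int_\T\phi\,c_t(u_0)\qquad\text{in probability.}
$$
\end{proposition}

We first fix the notation of the proof. All times $\tau$ satisfy $|\tau|\leq|t|$, and constants may depend on $s,t,\phi$. For random functions $f_N(\tau,x)$ we write $f_N=\cO(a_N)$ if $a_N^{-1}\sup_\tau\|f_N(\tau)\|_{L^p}$ is bounded in probability for every $p<\infty$. Such bounds can be multiplied. Let $\alpha:=\frac{99}{100}s$ and $K:=\sup_M\|P_Mu_0\|_{\cC^\alpha}$, which is a.s.\ finite. Set
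$$
u(\tau):=\Phi_\tau u_0,\quad y(\tau):=\Phi_\tau P_Lu_0,\quad w:=u-y,\quad b:=1+2y,\quad\theta(\tau):=\int_0^\tau b\,d\tau'.
$$
The functions $y,b,\theta$ are $\cF_L$-measurable. From \eqref{tame}, and interpolation for the last bound,
\begin{equation}\label{ybounds}
\|u\|_{\cC^\alpha}\leq C(K),\qquad\|y\|_{\cC^{\alpha+m}}\leq C_m(K)L^m\quad(m\geq0),\qquad\|\partial_xy\|_{L^\infty}\leq C(K)L^{1-\alpha}.
\end{equation}

Call a function $\psi$ \emph{slow} if $\|\partial_x^m\psi\|_{L^\infty}\leq C_m(K)L^m$ for all $m\geq0$. The functions $\phi,y,b,e^{\pm i\theta}$ and their products are slow. For slow $\psi$ and every $A>0$,
\begin{equation}\label{slow}
\sum_{|n|>N/10}|\hat\psi(n)|\leq C_A(K)N^{-A}.
\end{equation}
The kernel of $Q$ is bounded in $L^1$ and has first absolute moment $O(1/N)$. Hence $Q$ is bounded on $L^p$, uniformly in $N$ and $1\leq p\leq\infty$, and
\begin{equation}\label{comm}
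\|Q(\psi f)-\psi Qf\|_{L^p}\lesssim N^{-1}\|\partial_x\psi\|_{L^\infty}\|f\|_{L^p}.
\end{equation}

Let $\cS(\tau)$ be the propagator of the linear equation $\partial_\tau f=-\Lambda(bf)$ from time $0$ to time $\tau$. It is $\cF_L$-measurable and commutes with complex conjugation. Between any two times, the propagator of this equation has norm at most $C_p(K)$ on $L^p$, $1<p<\infty$. With $w_0:=u_0-P_Lu_0$, put
$$
z(\tau):=\cS(\tau)w_0,\qquad v_0:=Qw_0,\qquad v_1:=-i\int_0^te^{i\theta(\tau)}Q\big(z(\tau)^2\big)\,d\tau .
$$
Gaussian moment bounds give $\E\|w_0\|_{L^p}^p\lesssim L^{-sp}$ and $\E\|v_0\|_{L^p}^p\lesssim N^{-sp}$. Thus
\begin{equation}\label{sizes}
z=\cO(L^{-s}),\qquad v_0=\cO(N^{-s}),\qquad v_1=\cO(L^{-2s}).
\end{equation}

\begin{lemma}\label{lem:exp}
We have $Qu(t)=e^{-i\theta(t)}(v_0+v_1)+\cO(N^{-2s-s/20})$.
\end{lemma}

\begin{proof}
The difference $w$ solves
$$
\partial_\tau w=-\Lambda\big((1+u+y)w\big)=-\Lambda(bw+w^2).
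$$
The first form and Gronwall's lemma in $L^p$ give $w=\cO(L^{-s})$. The second form and Duhamel's formula give $w-z=\cO(L^{-2s})$. Hence $w^2=z^2+\cO(L^{-3s})$.

Let $\tilde Q$ have symbol $\tilde\chi(n/N)$, where $\tilde\chi\in C_c^\infty((0,\infty))$ equals $1$ on $[\frac12,5]$. By \eqref{ybounds}, $\tilde Qw=\cO(N^{-\alpha})$. By \eqref{slow}, \eqref{comm} and \eqref{ybounds},
$$
Q(bw)=Q(b\tilde Qw)+\cO(N^{-10})=b\,Qw+\cO(L^{1-\alpha}N^{-1-\alpha}).
$$
Moreover $(\Lambda-i)Q$ has norm $O(1/N)$ on $L^p$. Altogether,
$$
\partial_\tau Qw=-ib\,Qw-iQ(z^2)+\cO\big(N^{-1}L^{-s}+L^{1-\alpha}N^{-1-\alpha}+L^{-3s}\big).
$$
The three errors are $N^{-1-0.9s}$, $N^{-0.1-1.881s}$ and $N^{-2.7s}$. For $s\leq\frac12$ each is at most $N^{-2.05s}$. Multiply by $e^{i\theta}$ and integrate in time. Since $Qy=\cO(N^{-10})$ by \eqref{slow}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
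Let $\psi:=\phi e^{-i\theta(t)}$ and
$$
X_N:=N^{4s}\int_\T\psi\,v_0^2\,\overline{v_0},\qquad Y_N:=N^{4s}\int_\T\psi\big(2|v_0|^2v_1+v_0^2\,\overline{v_1}\big).
$$
Insert Lemma \ref{lem:exp} in $(Qu)^2\overline{Qu}$. By \eqref{sizes}, the products with at least two factors $v_1$ are $\cO(N^{-s}L^{-4s})=\cO(N^{-4.6s})$. Those containing the remainder are $\cO(N^{-4.05s})$. So $Z_N(u(t))-X_N-Y_N\to0$ in probability.

\emph{Variances.} Given $\cF_L$, the field $w_0$ keeps its Gaussian law. For a functional $G$ of the modes $|n|>M$, the Gaussian Poincar\'e inequality gives
$$
\Var G\lesssim M^{-2s-1}\,\E\|DG\|^2,
$$
where $\|DG\|$ is the norm of the differential as a linear form on $L^2$.

Given $\cF_L$, $X_N$ is an odd function of the modes $N<|n|<4N$. Since $|\psi|=1$, we have $\|DX_N\|\lesssim N^{4s}\|v_0\|_{L^4}^2$. Therefore $\E_LX_N=0$ and
$$
\E|X_N|^2\lesssim N^{-2s-1}N^{8s}N^{-4s}=N^{2s-1}.
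$$
Similarly $Y_N$ is a quartic form in $w_0$. H\"older's inequality and the $L^p$ bounds for $\cS$ and $Q$ give $\|DY_N\|\leq C N^{4s}\|w_0\|_{L^6}^3$, where $C$ depends only on a bound for $\|P_Lu_0\|_{\cC^\alpha}$. Hence
$$
\E_L|Y_N-\E_LY_N|^2\leq C(K)N^{8s}L^{-8s-1}\leq C(K)N^{-1/2},
$$
and $Y_N-\E_LY_N\to0$ in probability.

\emph{The conditional mean.} Let $h_n:=\cS(\tau)e_n$, so that $z=\sum_{|n|>L}\hat u_0(n)h_n$ and $h_{-n}=\overline{h_n}$. Since $\E v_0^2=0$, Wick's formula gives
\begin{align}
\E_L\big[|v_0|^2Q(z^2)\big]&=\E|v_0|^2\,Q(\E_Lz^2)+2\sum_{n,m}\chi_n\chi_m\lambda_n\lambda_m\,e_{n-m}\,Q(\overline{h_n}h_m),\label{wick1}\\
\E_L\big[\overline{v_0}^{\,2}Q(z^2)\big]&=2\sum_{n,m}\chi_n\chi_m\lambda_n\lambda_m\,e_{-n-m}\,Q(h_nh_m).\label{wick2}
\end{align}
The factor $\E|v_0|^2$ does not depend on $x$. So the first term in \eqref{wick1} has frequencies in $(N,4N)$, and its $L^1$ norm is at most $C(K)$. In $\E_LY_N$ it is integrated against the slow function $\psi e^{i\theta(\tau)}$. By \eqref{slow} its contribution tends to zero a.s.

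For $N<n<4N$, the function $g:=e^{-i\theta}e_n$ solves $\partial_\tau g=-ibg$. Since $be^{-i\theta}$ is slow, $\|(\Lambda-i)(bg)\|_{L^2}\leq C(K)/N$. Duhamel's formula then gives $\|h_n-e^{-i\theta}e_n\|_{L^2}\leq C(K)/N$. Using also \eqref{comm}, we obtain, up to errors at most $C(K)L/N$ in $L^1$,
$$
Q(\overline{h_n}h_m)\approx\chi_{m-n}e_{m-n},\qquad Q(h_nh_m)\approx\chi_{n+m}e^{-2i\theta}e_{n+m}.
$$
These errors are negligible because $N^{4s}\sum_{n,m}\chi_n\chi_m\lambda_n\lambda_m\lesssim1$. We now use \eqref{wick1} for the first term of $Y_N$ and the conjugate of \eqref{wick2} for the second. Almost surely,
$$
\E_LY_N=N^{4s}\sum_{n,m}\chi_n\chi_m\lambda_n\lambda_m\big(-4i\chi_{m-n}+2i\chi_{n+m}\big)\int_\T\psi\int_0^te^{i\theta(\tau)}d\tau+o(1).
$$
In the part containing $\chi_{m-n}$, replace $m$ by $n+m$ and symmetrise in $n,m$. The factor in front of the integral becomes $2i\kappa_N$. Finally $\theta\to\Theta$ uniformly a.s., because $P_Lu_0\to u_0$ in $\cC^\alpha$ and the flow is continuous.
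\end{proof}

We also need the convergence of $F_N$. For $s>\frac12$ this is \cite[Proposition 3.1]{GLT}; we include a short proof, using the symmetrisation of \cite{For}. The definition \eqref{fN} gives
\begin{equation}\label{Fsym}
F_N(u)=\frac i3\sum_{\substack{n_1+n_2+n_3=0\\0<|n_j|\leq N}}\Psi\,\hat u(n_1)\hat u(n_2)\hat u(n_3),\qquad\Psi:=\sum_{j=1}^3|n_j|^{2s+1}\omega(n_j).
\end{equation}
The function $|\xi|^{2s+1}\omega(\xi)$ is odd and has derivative $O(|\xi|^{2s})$. So, if $s\geq0$ and $|n_1|\geq|n_2|\geq|n_3|$,
\begin{equation}\label{Psi}
|n_1|\simeq|n_2|,\qquad|\Psi|\lesssim|n_1|^{2s}|n_3|.
\end{equation}

\begin{lemma}\label{lem:F}
If $s=0$ or $s>\frac12$, then $F_N$ converges to a limit $F$ in $L^q(\g_s)$ for all $q<\infty$. If $s=0$, it also converges to $F$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
No two frequencies in \eqref{Fsym} are opposite, so the monomials are orthogonal up to permutations. By hypercontractivity it suffices to show that $\sum\Psi^2\lambda_{n_1}\lambda_{n_2}\lambda_{n_3}<\infty$. For $s>\frac12$, \eqref{Psi} bounds this sum by a multiple of
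$$
\sum_{|n_1|\geq|n_3|}|n_1|^{-2}|n_3|^{1-2s}\lesssim\sum_{n_3\neq0}|n_3|^{-2s}<\infty.
$$
For $s=0$ we have $|n|\omega(n)=n-\omega(n)$, so $|\Psi|\leq3$, and $\sum_{|n_1|\geq|n_3|}|n_1|^{-2}|n_3|^{-1}<\infty$. The same computation applies to $\mu$.
\end{proof}

\section{Tail estimates}\label{sec:tail}

Here we derive two consequences of Gaussian concentration, one for $s=0$ and one for $s>\frac12$.

For an integer $\ell\geq5$ let $a_j:=2^{-j/\ell}$ and
$$
\|w\|_\ell^2:=\sum_{j\geq0}a_j\|\Delta_jw\|_{L^2}^2 ,
$$
with scalar product $\langle\cdot,\cdot\rangle_\ell$. This norm increases with $\ell$ and is equivalent to that of $H^{-1/(2\ell)}$. Under $\mu$, the $n$-th coefficient of $\cN_N$ has variance $O(|n|^{-1}\log(1+|n|))$. So by dominated convergence
\begin{equation}\label{Nconv}
\cN_N\to\cN\quad\text{in }L^2(\mu;H^{-\eps})\text{ for every }\eps>0.
\end{equation}

\begin{proposition}\label{prop:loglip}
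There is an absolute constant $C_1$ with the following property. Let $u,v$ be random variables on the same probability space, each with law at most $K\mu$. Then, for all $\ell\geq5$,
$$
\E\big|\langle\cN(u)-\cN(v),u-v\rangle_\ell\big|\leq C_1\ell\,\E\|u-v\|_\ell^2+C_1Ke^{-\ell/4}.
$$
\end{proposition}

\begin{proof}
Put $w:=u-v$ and $z:=u+v$. All implicit constants in this proof are absolute.

We start with a general remark. Let $\xi$ be a linear map with values in $\R^d$, $d\leq\ell+4$, whose covariance matrix under $\mu$ has norm $O(1)$. By Gaussian concentration, $\mu(|\xi|>C\sqrt\ell+r)\leq e^{-cr^2}$ for $r>0$. Hence $G:=|\xi(z)|\leq|\xi(u)|+|\xi(v)|$ satisfies $\E(G-C_0\sqrt\ell)_+^2\lesssim Ke^{-2\ell}$ for a large constant $C_0$. By H\"older's inequality, for any random variables $X,Y$,
\begin{equation}\label{GXY}
\E|GXY|\lesssim\sqrt\ell\,(\E X^2\,\E Y^2)^{1/2}+K^{1/2}e^{-\ell}(\E X^4\,\E Y^4)^{1/4}.
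\end{equation}

\emph{Very high frequencies.} Write $\Delta_j\cN(u)=\Lambda\Delta_j\big((S_{j+\ell}u)^2\big)+R_j(u)$. The term $R_j$ contains only products $\hat u(n_1)\hat u(n_2)$ with $0<|n_1+n_2|<2^{j+1}$ and $|n_1|\simeq|n_2|\gtrsim2^{j+\ell}$. Therefore
$$
\int\|R_j\|_{L^2}^2\,d\mu\lesssim2^j\sum_{|n|\gtrsim2^{j+\ell}}n^{-2}\lesssim2^{-\ell}.
$$
Also $\E\|\Delta_jw\|_{L^2}^2\lesssim K$ and $\sum a_j\lesssim\ell$. So $R_j(u)$ and $R_j(v)$ contribute $O(K\ell2^{-\ell/2})$ in total.

Let $M_j:=\Lambda\Delta_j^2$ and $\zeta_j:=S_{j-4}z$. The rest of the scalar product is $\sum_ja_j(I_j+J_j)$, where
$$
I_j:=\int_\T w\,M_j(\zeta_j\,S_{j+\ell}w),\qquad J_j:=-\sum_{k=j-3}^{j+\ell}\int_\T M_jw\;\Delta_kz\;S_{j+\ell}w .
$$

\emph{The terms $I_j$.} They vanish for $j<4$. For $j\geq4$, the Fourier supports allow us to replace both $w$ and $S_{j+\ell}w$ by $\tilde w_j:=(S_{j+2}-S_{j-3})w$. The kernel $m_j$ of $M_j$ is real and odd, so
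$$
I_j=\frac12\iint m_j(x-y)\big(\zeta_j(y)-\zeta_j(x)\big)\tilde w_j(x)\tilde w_j(y).
$$
Let $|x|$ be the distance to $0$ in $\T$. We have $|m_j(x)|\lesssim2^j(1+2^j|x|)^{-3}$, hence $\int2^j|x||m_j(x)|\lesssim1$. Under $\mu$, the variance of $S_{j-4}u(y)-S_{j-4}u(x)$ is $O(2^{2j}|x-y|^2)$. Thus \eqref{GXY} applies to $G=|\zeta_j(y)-\zeta_j(x)|/(2^j|x-y|)$. Since $\E\,\tilde w_j(x)^4\lesssim K$, we find
$$
\sum_ja_j\E|I_j|\lesssim\sum_ja_j\big(\sqrt\ell\,\E\|\tilde w_j\|_{L^2}^2+Ke^{-\ell}\big)\lesssim\sqrt\ell\,\E\|w\|_\ell^2+K\ell e^{-\ell}.
$$

\emph{The terms $J_j$.} Again by Fourier supports, in the $k$-th summand we may replace $S_{j+\ell}w$ by
$$
w_{j,k}:=S_{j+5}w\quad\text{if }k\leq j+3,\qquad w_{j,k}:=S_{j+\ell}\tilde w_k\quad\text{if }k\geq j+4.
$$
Let $G_j^2:=\sum_k(\Delta_kz)^2$ and $W_j^2:=\sum_kw_{j,k}^2$, with $j-3\leq k\leq j+\ell$. Then $|J_j|\leq\int G_j|M_jw|W_j$. Under $\mu$, the covariance matrix of $(\Delta_ku(x))_k$ is tridiagonal with bounded entries. So \eqref{GXY} applies to $G_j(x)$. Moreover
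$$
\sum_ja_j\|W_j\|_{L^2}^2\lesssim\sum_ja_j\sum_{i\leq j+\ell+1}\|\Delta_iw\|_{L^2}^2\lesssim\ell\|w\|_\ell^2,\qquad\sum_ja_j\|M_jw\|_{L^2}^2\leq\|w\|_\ell^2 .
$$
The fourth moments satisfy $\E\,(M_jw(x))^4\lesssim K$ and $\E\,W_j(x)^4\lesssim K(j+\ell)^2$. By \eqref{GXY} and the Cauchy-Schwarz inequality in $(j,x)$,
$$
\sum_ja_j\E|J_j|\lesssim\ell\,\E\|w\|_\ell^2+Ke^{-\ell}\sum_ja_j(j+\ell)^{1/2}\lesssim\ell\,\E\|w\|_\ell^2+K\ell^{3/2}e^{-\ell}.
$$
Adding the three contributions proves the proposition.
\end{proof}

For $s>\frac12$ we fix, here and in Section \ref{sec:qi}, a number $\sigma$ with $\max(\frac12,s-\frac12)<\sigma<s$. The next bound is a weaker version of the key estimates of \cite{GLT,For}. It suffices for our purposes and follows quickly from second order concentration, as in \cite{AW}.

\begin{lemma}\label{lem:subexp}
Let $s>\frac12$ and $R>0$. Then $\|F_N1_{B^\sigma(R)}\|_{L^p(\g_s)}\leq C(R)p$ for all $N$ and all $p\geq2$.
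\end{lemma}

\begin{proof}
By \eqref{Psi} and the choice of $\sigma$,
$$
\frac{|\Psi|}{|n_1|^{2s+1}|n_3|^\sigma}+\frac{|\Psi|}{|n_1|^{\sigma+s+1/2}|n_3|^{s+1/2}}\lesssim|n_3|^{-\sigma},
$$
and the right side is square summable. The Cauchy-Schwarz inequality therefore bounds the Hessian of $F_N$:
\begin{equation}\label{hess}
|D^2F_N(u)(h,h')|\lesssim\|u\|_{H^\sigma}\|h\|_{H^{s+1/2}}\|h'\|_{H^{s+1/2}}.
\end{equation}
On the range of $P_N$ use coordinates in which $\g_s$ is the standard Gaussian. Let $\nu$ be this Gaussian conditioned on the convex set $\{\|P_Nu\|_{H^\sigma}\leq R\}$, whose probability is at least $\g_s(B^\sigma(R))>0$. By the Bakry-\'Emery criterion \cite{BGL}, $\nu$ satisfies the logarithmic Sobolev inequality with the Gaussian constant. By \cite{AS} it follows that, for locally Lipschitz $G$ and $p\geq2$,
$$
\|G\|_{L^p(\nu)}\leq\|G\|_{L^1(\nu)}+C\sqrt p\,\|\nabla G\|_{L^p(\nu)}
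$$
with $C$ absolute. Apply this to $F_N$ and then to $|\nabla F_N|$. By \eqref{hess},
$$
\|F_N\|_{L^p(\nu)}\lesssim\|F_N\|_{L^1(\nu)}+\sqrt p\,\|\nabla F_N\|_{L^1(\nu)}+pR .
$$
Since $F_N$ is a cubic polynomial, $\|\nabla F_N\|_{L^2(\g_s)}^2\leq3\|F_N\|_{L^2(\g_s)}^2$. So Lemma \ref{lem:F} bounds both $L^1(\nu)$ norms by $C(R)$.
\end{proof}

\section{Singular measures}\label{sec:sing}

We now prove Theorem \ref{th:main}(i). The missing point is that the limit in Proposition \ref{prop:Z} does not vanish.

\begin{lemma}\label{lem:nonzero}
Let $s>0$ and $t\neq0$. There is a character $\phi$ such that $\int_\T\phi\,c_t(u_0)\neq0$ for $\g_s$-a.e.\ $u_0$.
\end{lemma}

\begin{proof}
Fix $0<\alpha<s$. Consider the map $u_0\mapsto e^{i\Theta(t)}c_t(u_0)=\int_0^te^{i\Theta(\tau)}d\tau$. Its differential at $u_0=0$, extended by complex linearity, sends $e_n$, $n\geq1$, to
$$
2i\,e_n\int_0^te^{i\tau}\int_0^\tau e^{-i\omega(n)\tau'}d\tau'\,d\tau=\frac{2e_n}{\omega(n)}\int_0^t\big(e^{i\tau}-e^{i\tau/(1+n)}\big)d\tau .
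$$
As $n\to\infty$, the real part of the last integral tends to $\sin t-t\neq0$. So there is a real trigonometric polynomial $h$ of zero average with $c_t(h)\not\equiv0$. Choose $\phi$ so that $G(u_0):=\int\phi\,c_t(u_0)$ is nonzero at $h$. By Proposition \ref{prop:gwp}, $G$ is real analytic on $\cC^\alpha$.

For $M\geq\deg h$ let $\Omega_M$ be the event $\{G(h+u_0-P_Mu_0)\neq0\}$. Its probability tends to $1$, since $u_0-P_Mu_0\to0$ in $\cC^\alpha$ a.s. It depends only on the modes $|n|>M$. If we fix these modes so that $\Omega_M$ occurs, then $G$ is a real analytic function of $P_Mu_0$ which is not identically zero. Its zero set is thus Lebesgue null. By Fubini's theorem, $\g_s(G=0)\leq1-\g_s(\Omega_M)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Take $\phi$ from Lemma \ref{lem:nonzero} and apply Proposition \ref{prop:Z} at the two times $0$ and $t$. Choose $N_j\to\infty$ with $N_{j+1}^{9/10}\geq4N_j$, along which both convergences hold a.s. At either time, $(X_{N_j})_j$ is a martingale difference sequence for the filtration $(\cF_{4N_j})_j$. It is bounded in $L^2$ because $s\leq\frac12$, so its Ces\`aro means tend to zero a.s. Since $c_0=0$, we obtain for $\g_s$-a.e.\ $u_0$
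$$
\frac1J\sum_{j=1}^JZ_{N_j}(u_0)\to0,\qquad\frac1J\sum_{j=1}^JZ_{N_j}(\Phi_tu_0)\to2i\kappa\int_\T\phi\,c_t(u_0)\neq0 .
$$
The Borel set $\{u:J^{-1}\sum_{j\leq J}Z_{N_j}(u)\to0\}$ therefore has measure one for $\g_s$ and measure zero for $(\Phi_t)_*\g_s$.
\end{proof}

The same observable gives an obstruction for negative $s$.

\begin{proposition}\label{prop:neg}
Let $-\frac14<s<0$, $T>0$ and $p>1$. There is no random solution on $[0,T]$ whose laws have densities bounded in $L^p(\g_s)$ uniformly in time.
\end{proposition}

\begin{proof}
Take $\phi=1$, so that $Z_N=N^{4s}\sum\chi_n\chi_m\chi_{n+m}\hat u(n)\hat u(m)\hat u(-n-m)$. Along a random solution,
\begin{equation}\label{Zint}
Z_N(u(T))-Z_N(u(0))=\int_0^T\big(Z_N^{(3)}+Z_N^{(4)}\big)(u(\tau))\,d\tau,
\end{equation}
where $Z_N^{(3)}:=-DZ_N(u)\Lambda u$ and $Z_N^{(4)}:=-DZ_N(u)\cN(u)$. By orthogonality, $Z_N$ and $Z_N^{(3)}$ are $O(N^{s-1/2})$ in $L^2(\g_s)$.

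The function $Z_N^{(4)}$ is a sum of monomials $\hat u(n_1)\cdots\hat u(n_4)$ with coefficients $O(N^{4s})$, where $\sum n_j=0$ and $|n_1|,|n_2|,|n_1+n_2|\in(N,4N)$. The monomials without opposite frequencies have mean zero and are orthogonal up to permutations. Their sum has variance
$$
\lesssim N^{8s}N^{-4s}\sup_{N<|n|<4N}\sum_k\lambda_k\lambda_{n-k}\lesssim N^{-1},
$$
where we used $\frac12<2s+1<1$. The other terms are $O(N^2)$ multiples of $|\hat u(n_1)|^2|\hat u(n_2)|^2$. Each has $L^2$ norm $O(N^{-2})$ and is independent of all but $O(N)$ others, so their sum also has variance $O(N^{-1})$. By Wick's formula the mean is
$$
2iN^{4s}\sum_{n,m}\chi_n\chi_m\chi_{n+m}\big(\omega(n+m)\lambda_n\lambda_m-\omega(n)\lambda_m\lambda_{n+m}-\omega(m)\lambda_n\lambda_{n+m}\big),
$$
which tends to $2i\kappa$ by \eqref{kappa}. By hypercontractivity, $Z_N\to0$ and $Z^{(3)}_N+Z_N^{(4)}\to2i\kappa$ in every $L^q(\g_s)$, $q<\infty$. If the densities were bounded in $L^p$, taking expectations in \eqref{Zint} would give $0=2i\kappa T$. This contradicts $\kappa\neq0$.
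\end{proof}

\section{Quasi-invariant measures}\label{sec:qi}

It remains to treat $s=0$ and $s>\frac12$. We begin with a stability statement for $s=0$.

\begin{lemma}\label{lem:stab}
Let $u^m,v^m$, $m\geq1$, be processes on $[-T,T]$ whose laws at each time are at most $K\mu$, with $u^m(0)=v^m(0)$. Suppose that each of them solves $\partial_tu=-\Lambda u-\cN(u)+\rho$ in integral form, with its own error $\rho$. Suppose also that, for every $\ell$, the errors satisfy $\E\int_{-T}^T\|\rho\|_\ell^2\,dt\to0$ as $m\to\infty$. Then $\E\sup_{|t|\leq T}\|u^m-v^m\|_\ell^2\to0$ for every $\ell$.
\end{lemma}

\begin{proof}
By \eqref{Nconv} and the equation, the paths are absolutely continuous for the norm $\|\cdot\|_\ell$, and $D_{m,\ell}(t):=\E\sup_{[0,t]}\|u^m-v^m\|_\ell^2$ is finite. The operator $\Lambda$ is antisymmetric for $\langle\cdot,\cdot\rangle_\ell$. Differentiating the squared norm and using Proposition \ref{prop:loglip}, we get
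$$
D_{m,\ell}(t)\leq o(1)+2C_1Kte^{-\ell/4}+(2C_1\ell+1)\int_0^tD_{m,\ell}(\tau)\,d\tau,
$$
where $o(1)\to0$ as $m\to\infty$ with $\ell$ fixed. For $t_0:=\min(T,1/(16C_1))$, Gronwall's lemma yields
$$
\limsup_{m\to\infty}D_{m,\ell}(t_0)\lesssim Ke^{-\ell/8}.
$$
The left side is nondecreasing in $\ell$, so it vanishes for every $\ell$. About the initial data we have only used that $\E\|u^m(0)-v^m(0)\|_\ell^2\to0$ for every $\ell$. We can therefore restart at $t_0$ and reach $T$ in finitely many steps. Negative times are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flow}(ii), and of Theorem \ref{th:main}(ii) for $s=0$]
Let $u$ have law $\mu$. Then $\Phi^N_tu$ has law $\mu$ and solves the equation with error $(\cN-\cN_N)(\Phi^N_tu)$. By \eqref{Nconv}, Lemma \ref{lem:stab} applies to any two subsequences. So $\Phi^N_tu$ is a Cauchy sequence in $L^2(\mu;C([-T,T];H^{-\eps}))$, and its limit $\Phi_tu$ has law $\mu$.

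Suppose that $G_N\to G$ in $L^2(\mu)$, where each $G_N$ is a polynomial in finitely many modes, possibly with values in $H^{-\eps}$. We claim that, for every $t$,
\begin{equation}\label{compose}
G_N\circ\Phi_t^N\to G\circ\Phi_t\quad\text{in }L^2(\mu).
\end{equation}
Indeed, by invariance the norm of the difference is at most
$$
\|G_N-G_M\|+\|G_M\circ\Phi^N_t-G_M\circ\Phi_t\|+\|G_M-G\|.
$$
For fixed $M$, the function in the middle term tends to zero in probability and is bounded in $L^4$. Letting $N\to\infty$ and then $M\to\infty$ proves the claim. The norms are bounded uniformly in $t$, so \eqref{compose} can be integrated in time.

Taking $G_N=\cN_N$ shows that $\Phi_tu$ is a random solution. Uniqueness is Lemma \ref{lem:stab} with zero errors, applied to $u(t)$ and $\Phi_t(u(0))$. The group law follows from uniqueness applied to $t\mapsto\Phi_{t+\tau}u$. This proves Theorem \ref{th:flow}(ii).

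Next, $\mathcal W_N:=\sum_{n=1}^N\big(|\hat u(n)|^2-\frac1{1+n}\big)$ converges to some $\mathcal W$, both $\mu$-a.s.\ and in $L^2(\mu)$. Kakutani's theorem gives
$$
\frac{d\g_0}{d\mu}=\prod_{n\geq1}\frac n{n+1}e^{|\hat u(n)|^2}=ce^{\mathcal W},\qquad c>0.
$$
Since $\mu$ is invariant, $(\Phi_t)_*\g_0=e^{\mathcal W\circ\Phi_{-t}-\mathcal W}\g_0$. Conservation of $\cE[P_Nu]$ gives
$$
\mathcal W_N\circ\Phi^N_{-t}-\mathcal W_N=\int_0^tF_N\circ\Phi^N_{-\tau}\,d\tau .
$$
By Lemma \ref{lem:F} and \eqref{compose} we can pass to the limit on both sides, and \eqref{density} follows. This also shows that $f_t^N\to f_t$ in probability, hence in $L^1(\g_0)$ by Scheff\'e's lemma.
\end{proof}

For $s>\frac12$ we follow the evolution of the measure of a set as in \cite{Tz}, localising on bounded sets as in \cite{PTV}.

\begin{proof}[Proof of Theorem \ref{th:main}(ii) for $s>\frac12$]
Fix $r>0$ and $T\geq|t|$. Along $\Phi^N_\tau$ the energy is conserved and $\big|\frac d{d\tau}\|u\|_{H^\sigma}\big|\lesssim\|P_Nu\|_{L^\infty}\|u\|_{H^\sigma}$. The Brezis-Gallou\"et inequality gives
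$$
\|P_Nu\|_{L^\infty}\lesssim(1+\cE[u])\log^{1/2}(2+\|u\|_{H^\sigma}).
$$
So there is $R=R(r,T)$ with $\Phi^N_\tau B^\sigma(r)\subset B^\sigma(R)$ for all $N$ and $|\tau|\leq T$. The truncated vector fields converge pointwise on $H^\sigma$ and are uniformly Lipschitz on bounded sets. By Gronwall's lemma, $\Phi^N_\tau u\to\Phi_\tau u$ in $H^\sigma$.

Let $A\subset B^\sigma(r)$ be a Borel set of positive measure and let $m(\tau):=\g_s(\Phi^N_\tau A)$. By \eqref{fN} and Lemma \ref{lem:subexp},
$$
|m'(\tau)|=\Big|\int_{\Phi^N_\tau A}F_N\,d\g_s\Big|\leq C(R)\,p\,m(\tau)^{1-1/p},\qquad p\geq2 .
$$
The choice $p=2+\log(1/m)$ shows that $\log(2+\log(1/m))$ is Lipschitz with constant $eC(R)$. Hence $m(0)\leq e^2m(\tau)^\delta$ with $\delta:=\exp(-eC(R)T)$. In other words, for every Borel set $E\subset H^\sigma$,
\begin{equation}\label{unif}
\g_s\big(u\in B^\sigma(r):\ \Phi_\tau^Nu\in E\big)\leq e^2\g_s(E)^\delta,\qquad|\tau|\leq T .
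\end{equation}
The same bound holds for $\Phi^\infty_\tau:=\Phi_\tau$: use Fatou's lemma if $E$ is open, and outer regularity in general. Integrating \eqref{unif} over level sets gives
\begin{equation}\label{transfer}
\int_{B^\sigma(r)}|G\circ\Phi^N_\tau|\,d\g_s\lesssim\|G\|_{L^{2/\delta}(\g_s)},\qquad N\leq\infty .
\end{equation}
In particular the integral in \eqref{density} converges absolutely a.e. Now write
$$
F_N\circ\Phi^N_\tau-F\circ\Phi_\tau=(F_N-F_M)\circ\Phi^N_\tau+(F_M\circ\Phi^N_\tau-F_M\circ\Phi_\tau)+(F_M-F)\circ\Phi_\tau .
$$
By \eqref{transfer} and Lemma \ref{lem:F}, the first and last terms are small in $L^1([-T,T]\times B^\sigma(r))$ when $N\geq M$ and $M$ is large. For fixed $M$, the middle term tends to zero boundedly. As $r$ is arbitrary, $f_t^N$ converges in probability to the right side of \eqref{density}, which we call $f_t$.

By \eqref{unif}, $\int_Ef^N_td\g_s\leq1-\g_s(B^\sigma(r))+e^2\g_s(E)^{\delta}$ for every $r$, with $\delta=\delta(r,T)$. So the $f^N_t$ are uniformly integrable, and they converge to $f_t$ in $L^1(\g_s)$. On the other hand $(\Phi^N_t)_*\g_s\to(\Phi_t)_*\g_s$ weakly. Hence $(\Phi_t)_*\g_s=f_t\g_s$. Since $f_t>0$ a.e., the two measures are equivalent.
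\end{proof}

We end with the limitation on the integrability of the density. It comes from an explicit concentrating solution of the high frequency limit of \eqref{eq}. Solutions of this kind were found for the quadratic Szeg\H o equation in \cite{Th}.

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Let $\frac12<A<R$ and $a:=\sqrt{A^2-1/4}$. Define
$$
\xi(\tau):=\frac{a\tanh(a\tau)-i/2}A,\qquad d(\tau):=1-|\xi|^2=\frac{a^2}{A^2\cosh^2(a\tau)},\qquad\beta:=iAd .
$$
Let $U(\tau)$ be the real function of zero average with $\hat U(n)=\beta\xi^{n-1}$ for $n\geq1$. Direct computation gives
$$
\widehat{U^2}(n)=(n-1)\beta^2\xi^{n-2}+\frac{2|\beta|^2}d\xi^n,\qquad\dot\xi=-i\beta,\qquad\dot\beta=-i\beta-\frac{2i|\beta|^2}d\xi .
$$
Therefore $\partial_\tau\hat U(n)=-i\big(\hat U(n)+\widehat{U^2}(n)\big)$ for $n\geq1$.

Let $\|f\|_{\mathcal A}:=\sum_n|\hat f(n)|$ be the norm of the Wiener algebra. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the real scalar product of $H^{s+1/2}$. Summing the series, we find
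\begin{equation}\label{Unorms}
\|U\|_{\mathcal A}\leq4A,\qquad\|U\|_{H^0}^2=A^2d,\qquad\cE[U]^2=A^2(1+d),\qquad\lim_{|\tau|\to\infty}d^{2s}\|U\|^2=A^2\,\Gamma(2s+2).
\end{equation}
Since $1-\omega(n)=1/(1+n)$ for $n\geq1$, $U$ is an approximate solution of \eqref{eq} when $d$ is small:
\begin{equation}\label{approx}
\|\partial_\tau U+\Lambda(U+U^2)\|_{\mathcal A}\lesssim\|U+U^2\|_{L^2}\leq C(A)\,d^{1/2}.
\end{equation}

Put $h_0:=U(\tau_0)$ and $h_1:=U(\tau_0+t)$, where $\tau_0$ has the sign of $t$ and $|\tau_0|\to\infty$. By \eqref{Unorms},
\begin{equation}\label{ratio}
\|h_0\|\to\infty,\qquad\|h_1\|^2/\|h_0\|^2\to e^{4sa|t|}.
\end{equation}
Fix a small $\eta>0$. We use \eqref{approx}, the embedding $H^\sigma\subset\mathcal A$ and Gronwall's lemma in $\mathcal A$. They provide $\eps>0$ such that, for all large $|\tau_0|$, the set $D:=h_0+B^\sigma(\eps)$ satisfies
$$
\Phi_tD\subset\{u:\|u-h_1\|_{\mathcal A}\leq\eta\}.
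$$
By \eqref{Unorms} we may also assume that $D$, and hence $\Phi_tD$, lies in $\{\cE\leq R\}$.

The Cameron-Martin formula and the symmetry of the ball give
$$
\g_s(D)\geq e^{-\|h_0\|^2}\g_s(B^\sigma(\eps)).
$$
On the other hand, $\sup_{n\geq1}n^{2s+1}|\hat h_1(n)|\leq C(A)\|h_1\|^2$, so $\langle u,h_1\rangle\geq(1-C\eta)\|h_1\|^2$ on $\Phi_tD$. Under $\g_s$, the variable $\langle u,h_1\rangle$ is a centred Gaussian of variance $\|h_1\|^2/2$. Thus
$$
\g_s(\Phi_tD)\leq e^{-(1-C\eta)^2\|h_1\|^2}.
$$
If $f_t1_{\{\cE\leq R\}}\in L^p(\g_s)$, H\"older's inequality gives
$$
\g_s(D)=\int_{\Phi_tD}f_t\,d\g_s\lesssim\g_s(\Phi_tD)^{(p-1)/p}.
$$
Take logarithms, divide by $\|h_0\|^2$ and use \eqref{ratio}. We obtain $p/(p-1)\geq(1-C\eta)^2e^{4sa|t|}$. Letting $\eta\to0$ and then $A\to R$ proves \eqref{pbound}. If $f_t$ belonged to $L^p(\g_s)$, then \eqref{pbound} would hold for every $R>\frac12$, which is impossible.
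\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} R. Adamczak, P. Wolff, \emph{Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order}, Probab. Theory Related Fields 162 (2015).

\bibitem{AS} S. Aida, D. Stroock, \emph{Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities}, Math. Res. Lett. 1 (1994).

\bibitem{AC} S. Albeverio, A. B. Cruzeiro, \emph{Global flows with invariant (Gibbs) measures for Euler and Navier-Stokes two dimensional fluids}, Comm. Math. Phys. 129 (1990).

\bibitem{AF} L. Ambrosio, A. Figalli, \emph{On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna-Lions}, J. Funct. Anal. 256 (2009).

\bibitem{ASB} J. Angulo, M. Scialom, C. Banquet, \emph{The regularized Benjamin-Ono and BBM equations: well-posedness and nonlinear stability}, J. Differential Equations 250 (2011).

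\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{Bar} J. Barratt, \emph{Well-posedness for the generalised fractional BBM equation}, arXiv:2610.03288.

\bibitem{BTT} N. Burq, L. Thomann, N. Tzvetkov, \emph{Remarks on the Gibbs measures for nonlinear dispersive equations}, Ann. Fac. Sci. Toulouse Math. 27 (2018).

\bibitem{Coe} J. Coe, \emph{Singular evolution of Gaussian measures under energy-critical and supercritical nonlinear Schr\"odinger equations}, arXiv:2611.03065.

\bibitem{CT} J. Coe, L. Tolomeo, \emph{Sharp quasi-invariance threshold for the cubic Szeg\H o equation}, arXiv:2404.14950.

\bibitem{Cr} A. B. Cruzeiro, \emph{\'Equations diff\'erentielles sur l'espace de Wiener et formules de Cameron-Martin non-lin\'eaires}, J. Funct. Anal. 54 (1983).

\bibitem{DT} A. Debussche, Y. Tsutsumi, \emph{Quasi-invariance of Gaussian measures transported by the cubic NLS with third-order dispersion on $\T$}, J. Funct. Anal. 281 (2021).

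\bibitem{For} J. Forlano, \emph{Improved quasi-invariance result for the periodic Benjamin-Ono-BBM equation}, arXiv:2501.17180.

\bibitem{GLT} G. Genovese, R. Luc\`a, N. Tzvetkov, \emph{Quasi-invariance of Gaussian measures for the periodic Benjamin-Ono-BBM equation}, Stoch. Partial Differ. Equ. Anal. Comput. 11 (2023); arXiv:2107.03445.

\bibitem{GG} P. G\'erard, S. Grellier, \emph{The cubic Szeg\H o equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{GK} P. G\'erard, H. Koch, \emph{The cubic Szeg\H o flow at low regularity}, S\'eminaire Laurent Schwartz, 2016--2017.

\bibitem{HKN} M. Hairer, S. Kusuoka, H. Nagoji, \emph{Singularity of solutions to singular SPDEs}, preprint, 2024.

\bibitem{HM} J. He, Y. Mammeri, \emph{Remark on the well-posedness of weakly dispersive equations}, ESAIM Proc. Surveys 64 (2018).

\bibitem{Mam} Y. Mammeri, \emph{Long time bounds for the periodic Benjamin-Ono-BBM equation}, Nonlinear Anal. 71 (2009).

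\bibitem{NT} N. Nikov, L. Tolomeo, \emph{Gaussian measures under the Navier-Stokes and heat flows are mutually singular}, arXiv:2610.23591.

\bibitem{OST} T. Oh, P. Sosoe, N. Tzvetkov, \emph{An optimal regularity result on the quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schr\"odinger equation}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem{Pe} V. V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{PTV} F. Planchon, N. Tzvetkov, N. Visciglia, \emph{Transport of Gaussian measures by the flow of the nonlinear Schr\"odinger equation}, Math. Ann. 378 (2020).

\bibitem{Th} J. Thirouin, \emph{Optimal bounds for the growth of Sobolev norms of solutions of a quadratic Szeg\H o equation}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1710.01512.

\bibitem{Tz} N. Tzvetkov, \emph{Quasi-invariant Gaussian measures for one-dimensional Hamiltonian partial differential equations}, Forum Math. Sigma 3 (2015).

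\bibitem{Yu} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).

\end{thebibliography}

\end{document}
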